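\documentclass[12pt]{amsart}
\usepackage{amscd,amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\tC}{\widetilde{\mathcal C}}
\newcommand{\tS}{\widetilde S}
\newcommand{\tX}{\widetilde X}
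\newcommand{\tf}{\widetilde f}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\at}{\operatorname{at}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Dv}{\operatorname{Div}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}

\title[Hitchin's connection from Riemann--Roch]
{Hitchin's Connection and its Logarithmic Extension
from the Riemann--Roch Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

N. Hitchin showed in \cite{H2} that the spaces of generalized theta
functions of a varying smooth curve carry a projective connection,
given by a heat operator (cf. \cite{GJ}). X. Sun and I-H. Tsai
\cite{ST} found an algebraic construction which continues across the
boundary of the moduli space of curves. They first identify the
operators of order one on the determinant bundle with direct images
from the curve, by means of the trace complex of \cite{BS} and its
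nodal version \cite{TT}. The later algebraic constructions in
\cite{BBMP}, \cite{BMW} and \cite{O} also rest on that complex. Here
we prove {\it the identification theorem, the existence and uniqueness
of the logarithmic heat operator, and the coherence theorem of
\cite{ST}, without the trace complex}. Its place is taken by the
classical Grothendieck--Riemann--Roch theorem.

Let $\tM$ parametrize the stable curves of genus $g$ which are
irreducible or have a single node, and let $B$ be its boundary. Let
$\tf:\tS\to\tM$ be the family of moduli spaces of stable bundles of
rank $r$ with fixed determinant (cf. Notation \ref{not}), and put
$W=\tf^{-1}(B)$. Write $\pi:\tX\to\tS$ for the universal curve, $E$ for
the universal bundle and $\E=\mathcal End^0(E)$. The determinant bundle
$\lambda_\E=\det R\pi_*\E$ is the relative canonical bundle $\sK$ of
$\tf$. The identifications in question are
$$R^1\pi_*\sG_E\cong\sD^{\le1}_{\tS/\tM}(\lambda_\E),\qquad
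R^1\pi_*S(\sG_E)\cong\sD^{\le1}_{\tS}(\lambda_\E)(\log W),$$
the second over affine open subsets of $\tM$, for two explicit vector
bundles $\sG_E$ and $S(\sG_E)$ on $\tX$ (cf. Theorem \ref{ident}).
For the theta bundle, write $\Theta^k=\sK^\mu$ on the generic fibre.
If $\mu\ne1/2$, in particular if $k\ge0$, then $\Theta^k$ has a unique
logarithmic projective heat operator with Hitchin's symbol. The sheaf
$\tf_*\Theta^k$ on which it acts is coherent (cf. Corollary
\ref{main}). These are Theorems 2.5 and 2.13 and Corollaries 2.9 and
2.16 of \cite{ST}. As there, the case $g=r=2$ is excluded.

The proof treats smooth and nodal curves together. Cover $\tS$ by
affine open sets $U_i$, and over each of them choose a connection on
$\mathbb P(E)$ along the curves. This choice lifts a vector field $v$
on the base to a vector field $v_i$ on $U_i$. It also gives a \v Cech
cocycle $c_{ij}$ of $1$-forms, and Riemann--Roch says that $c_{ij}$ is
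the difference of local connections on $\sK$. With these connections we
form
$${\rm H}(v)=\nabla^i_{v_i}+\frac1{1-2\mu}
\bigl(\Delta_i-\mu\dv_i(v_i)\bigr),$$
where $\Delta_i$ is the Laplacian of Hitchin's symmetric tensor. Three
identities show that this does not depend on $i$.

Thus we need no comparison of obstruction classes for lifting symbols,
and no vanishing of $R^1\tf_*\sO$. The identification theorem follows
from the same cocycle, but is no longer a step in the construction.
Coherence follows by embedding the pull-back of $\tf_*\Theta^k$ in a
bundle of jets, with no study of torsion free sheaves on nodal curves.
That argument works over all stable curves (cf. Theorem \ref{coh}), as
Sun and Tsai expected.

Section 2 constructs the heat operator, postponing the proofs of
Lemma \ref{smooth} and Theorem \ref{conn}. Section 3 proves Theorem
\ref{conn} and the identification theorem. Section 4 proves Lemma
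\ref{smooth} and coherence.

Several of the ideas used below come from earlier work. The passage
from connections on $E$ to connections on the determinant bundle
underlies the construction of G. Faltings \cite{F} (see also \cite{R}).
Closest to Theorem \ref{conn} is \cite{BE}, where S. Bloch and
H. Esnault, following A. Beilinson, attach a canonical connection on
$\pi_*c_2(E)$ to a relative connection on a smooth family. Our
observation is that only the resulting cohomology class is needed, and
that a cup product computes it. The $v_i$ are isomonodromic lifts; for
their relation to heat operators, and for the construction by vertex
algebras, see \cite{BF}. The formula for ${\rm H}(v)$ is an algebraic
counterpart of the formulas with a Ricci potential in \cite{H2},
\cite{ADW} and \cite{An}, and the use of divergences to build second
order operators on densities is as in \cite{KV}. We have not been able
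to compare our argument with the recent preprint \cite{X}.

\section{Local connections and the heat operator}

The ground field is algebraically closed of characteristic zero. We fix
$g\ge2$ and $r\ge2$ with $(g,r)\ne(2,2)$. As in \cite{ST}, we work with
fine moduli. That is, $\tM$ is any irreducible quasi-projective variety
which is \'etale over the stack of stable curves of genus $g$ that are
irreducible or have a single node. Then $\tM$ and its universal curve
$\tC$ are smooth, and the singular curves lie over a normal crossing
divisor $B$. Put $\sM=\tM\setminus B$.

\begin{notation}\label{not}
Let $\sN$ be a line bundle of relative degree $d$ on $\tC$. Let
$\sU(r,d)\to\tM$ be the relative moduli space of torsion free sheaves
of rank $r$ and degree $d$ which are semistable for the canonical
polarization. Over $\sM$ it contains the space $S$ of stable bundles
with determinant $\sN$. The stable vector bundles in the closure of $S$
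form an open subset $\tS$ of that closure. We have the cartesian square
$$\CD
\tX @>\pi>> \tS\\
@VVV @VV\tf V\\
\tC @>>> \tM.
\endCD$$
Put $W=\tf^{-1}(B)$, and let $\omega$ be the dualizing sheaf of $\pi$.
A universal bundle $E$ on $\tX$ exists \'etale locally over $\tS$.
Everything below depends only on $\mathbb P(E)$, which exists globally.
We give $\E=\mathcal End^0(E)$ the Killing form
$$(b,b')=\Tr({\rm ad}\,b\circ{\rm ad}\,b')=2r\Tr(bb').$$
\end{notation}

\begin{lem}\label{smooth}
i) The morphism $\tf$ is smooth, and the Kodaira--Spencer map
$T_{\tS/\tM}\to R^1\pi_*\E$ is an isomorphism.

ii) The complement of $\tf(\tS)$ in $\tM$ has codimension at least $2$.
\end{lem}

\begin{proof} This is proved in Section 4. \end{proof}

We use the following classical facts about a single smooth curve. They
are also used in \cite{ST}.

\begin{prop}\label{classical}
Let $S_C$ be the moduli space of stable bundles of rank $r$ with fixed
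determinant on a smooth curve $C$ of genus $g$.

i) $S_C$ is open in an irreducible normal projective variety, with
complement of codimension at least $2$. Its Picard group is
$\mathbb Z$, and its canonical class is negative.

ii) $H^0(S_C,T_{S_C})=0$.
\end{prop}

For i) see \cite{DN}. Part ii) is in \cite{NR1} for coprime rank and
degree. In general it holds because the functions on $T^*S_C$ come from
the base of the Hitchin map, whose coordinates have degrees $2,\dots,r$
on the cotangent fibres (\cite{H1}, \cite{BNR}, \cite[II.6]{F}).

By i), the functions on the generic fibre $S_\eta$ of $\tf$ are
constant, and a line bundle on $S_\eta$ has a finite dimensional space
of sections. Put $\sK=\det\Omega_{\tS/\tM}$. Every line bundle $\sL$ on
$\tS$ has a {\it weight} $\mu\in\mathbb Q$, defined by $\sL=\sK^\mu$ in
${\rm Pic}(S_\eta)\otimes\mathbb Q$. If $\sK=\Theta^{-\lambda}$ there,
the weight of $\Theta^k$ is $-k/\lambda$.

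We write $\Omega^{\log}$ for $1$-forms with logarithmic poles along the
preimage of $B$, and $T^{\log}$ for the dual sheaf. Thus
$T^{\log}_{\tM}$ is the sheaf $T_{\tM}(B)$ of \cite{ST}. Lemma
\ref{smooth} and the local equation $xy=t$ at a node give exact
sequences of vector bundles
\begin{gather}
0\to T_{\tS/\tM}\to T^{\log}_{\tS}\to\tf^*T^{\log}_{\tM}\to0,
\label{seqS}\\
0\to\pi^*\Omega^{\log}_{\tS}\to\Omega^{\log}_{\tX}\to\omega\to0.
\label{seqX}
\end{gather}

If a line bundle $N$ has local connections $\nabla^e$, then $c_1(N)$
denotes the class of the cocycle $(e,e')\mapsto\nabla^e-\nabla^{e'}$.
We normalize the trace $\int:R^1\pi_*\omega\cong\sO_{\tS}$ so that
$\int c_1(N)$ is the degree of $N$ on the fibres. A stable bundle is
simple, so $H^0(\E)$ and $H^1(\E\otimes\omega)$ vanish on each fibre of
$\pi$. Using Lemma \ref{smooth} and the pairing $\int(\ ,\ )$, we
identify
$$T_{\tS/\tM}=R^1\pi_*\E,\qquad
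\Omega_{\tS/\tM}=\pi_*(\E\otimes\omega),\qquad \sK=\lambda_\E.$$

Fix an affine covering $\{\sC^e\}$ of $\tC$. A section $v$ of
$T^{\log}_{\tM}$ over an affine open set has lifts $v^e$ to the
$\sC^e$. The cocycle $v^{e'}-v^e$ defines its Kodaira--Spencer class,
and this gives an isomorphism
$\kappa:\tf^*T^{\log}_{\tM}\cong R^1\pi_*\omega^{-1}$.
{\it Hitchin's symbol} is the symmetric tensor
$$\delta_{\rm H}(v)(a,a')=\int\kappa(v)\cdot(a,a'),\qquad
a,a'\in\Omega_{\tS/\tM}.$$
As a map $\Omega_{\tS/\tM}\to T_{\tS/\tM}$ it sends $a$ to
$\kappa(v)\cdot a$.

\begin{defn} (cf. \cite{GJ}, 2.3.2.)
Let $\sD^{\le1}_{\tS}(\sL)(\log W)$ be the sheaf of first order
operators on $\sL$ with symbol in $T^{\log}_{\tS}$, and put
$$\sW(\sL)=\sD^{\le1}_{\tS}(\sL)(\log W)+\sD^{\le2}_{\tS/\tM}(\sL).$$
Let $\sigma:\sW(\sL)\to\tf^*T^{\log}_{\tM}$ be the quotient by the
relative operators. Define the symbol
$\epsilon_2:\sW(\sL)\to S^2T_{\tS/\tM}$ by
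$\epsilon_2(D)(dh,dh')=[[D,h],h']$.

A {\it heat operator} is an $\sO_{\tM}$-linear map
${\rm H}:T^{\log}_{\tM}\to\tf_*\sW(\sL)$ with $\sigma{\rm H}(v)=v$.
A {\it projective heat operator} is a map to $\tf_*\sW(\sL)/\sO_{\tM}$
which lifts locally to heat operators. By acting on sections it defines
a logarithmic projective connection on $\tf_*\sL$.
\end{defn}

We now make our choices. Let $\{U_i\}$ be an affine covering of $\tS$.
Put $X_i=\pi^{-1}(U_i)$, and cover it by the affine sets
$X_i^e=\sC^e\times_{\tM}U_i$. Since $H^1(X_i,\E\otimes\omega)=0$, there
is a relative connection $A_i$ on $\mathbb P(E)|_{X_i}$, with values in
$\omega$. By \eqref{seqX} it lifts to a logarithmic connection $A_i^e$
on $X_i^e$. Put
$$a_{ij}=A_j-A_i,\qquad x_{ij}^e=A_j^e-A_i^e,\qquad
y_i^{ee'}=A_i^{e'}-A_i^e.$$
Then $a_{ij}$ is a section of $\pi_*(\E\otimes\omega)=\Omega_{\tS/\tM}$
over $U_i\cap U_j$, and $x^e_{ij}$ is a lift of it to
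$\Omega^{\log}_{\tX}\otimes\E$. The cocycle $y_i$ takes values in
$\pi^*\Omega^{\log}_{\tS}\otimes\E$, so its class is a homomorphism
$$\beta_i:T^{\log}_{\tS}\to R^1\pi_*\E=T_{\tS/\tM}
\qquad\text{over }U_i.$$

\begin{lem}\label{lift}
i) $\beta_i$ is the identity on $T_{\tS/\tM}$.

ii) If $\xi\in T^{\log}_{\tS}$ has image $v$ in $\tf^*T^{\log}_{\tM}$,
then $\beta_j(\xi)=\beta_i(\xi)-\kappa(v)\cdot a_{ij}$.
\end{lem}

\begin{proof}
i) A vertical field $\zeta$ lifts to the field $(0,\zeta)$ on
$\tX=\tC\times_{\tM}\tS$. The $A_i^e$ lift this field locally to
$\mathbb P(E)$. The differences $y_i^{ee'}(\zeta)$ of these lifts are,
by definition, the Kodaira--Spencer cocycle of $\zeta$.

ii) By linearity we may assume that $v$ comes from an affine open
subset of $\tM$. Then $\xi$ has the lifts $\xi^e=(v^e,\xi)$ to $\tX$.
Evaluating $y_j^{ee'}-y_i^{ee'}=x_{ij}^{e'}-x_{ij}^e$ on $\xi^e$ gives
$$(y_j^{ee'}-y_i^{ee'})(\xi)
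=x_{ij}^{e'}(\xi^{e'})-x_{ij}^e(\xi^e)-a_{ij}(v^{e'}-v^e).$$
The first two terms on the right form a coboundary.
\end{proof}

Define a logarithmic $1$-form $c_{ij}$ on $U_i\cap U_j$ by
\begin{equation}\label{c}
c_{ij}(\xi)=\tfrac12\,a_{ij}\bigl(\beta_i(\xi)+\beta_j(\xi)\bigr).
\end{equation}
Its restriction to $T_{\tS/\tM}$ is $a_{ij}$. Let
$\lambda_\sO=\det R\pi_*\sO_{\tX}$, which is the pull-back of the Hodge
line bundle of $\tM$.

\begin{thm}\label{conn}
i) The line bundle $\sK\otimes\lambda_\sO^{1-r^2}$ has logarithmic
connections $\nabla^i$ on the $U_i$ such that
$\nabla^j-\nabla^i=c_{ij}$.

ii) If $\tM$ is affine, a line bundle $\sL$ of weight $\mu$ has
logarithmic connections $\nabla^i$ on the $U_i$ such that
$\nabla^j-\nabla^i=\mu c_{ij}$.
\end{thm}

\begin{proof} This is proved in Section 3. \end{proof}

Suppose that $\tM$ is affine. Choose connections $\nabla^i$ on $\sL$
and $\nabla^{\sK,i}$ on $\sK$ as in ii). A vector field $\xi$ on $U_i$
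which lifts a vector field of $\tM$ acts on relative forms by Lie
derivative. The difference
$$\dv_i(\xi)=\Lie_\xi-\nabla^{\sK,i}_\xi$$
of the two operators on $\sK$ is a function. For vertical $\zeta$ one
has $\dv_i(h\zeta)=h\dv_i(\zeta)+\zeta(h)$. Hence
$$\Dv_i:T_{\tS/\tM}\otimes\sL\to\sL,\qquad
\zeta\otimes s\mapsto\nabla^i_\zeta s+\dv_i(\zeta)s$$
is well defined. Given $v\in H^0(\tM,T^{\log}_{\tM})$, put
$G=\delta_{\rm H}(v)$ and
$$\Delta_i(s)=\Dv_i(G\nabla^is),$$
where $G$ is applied to the image of $\nabla^is$ in
$\Omega_{\tS/\tM}\otimes\sL$. By \eqref{seqS} and Lemma \ref{lift} i),
$v$ has a unique lift $v_i$ to $U_i$ with $\beta_i(v_i)=0$.

\begin{thm}\label{heat}
Let $\tM$ be affine, and let $\sL$ have weight $\mu\ne1/2$. The
operators
$${\rm H}(v)_i=\nabla^i_{v_i}+\frac1{1-2\mu}
\bigl(\Delta_i-\mu\dv_i(v_i)\bigr)$$
agree on the overlaps $U_i\cap U_j$. They define a heat operator on
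$\sL$ with symbol $\frac2{1-2\mu}\delta_{\rm H}$.
\end{thm}

\begin{proof}
Write $a=a_{ij}$ and $w=Ga$. Lemma \ref{lift} and \eqref{c} give
$$v_j=v_i+w,\qquad c_{ij}(v_j)=\tfrac12a(w).$$
Since $\nabla^j=\nabla^i+\mu c_{ij}$ and $\dv_j=\dv_i-c_{ij}$, we get
\begin{align}
\nabla^j_{v_j}-\nabla^i_{v_i}&=\nabla^i_w+\tfrac\mu2\,a(w),\label{e1}\\
\dv_j(v_j)-\dv_i(v_i)&=\dv_i(w)-\tfrac12\,a(w).\label{e2}
\end{align}
For the same reason $\Dv_j=\Dv_i+(\mu-1)a$ and
$G\nabla^js=G\nabla^is+\mu\,w\otimes s$. The symmetry of $G$ gives
$a(G\nabla^is)=\nabla^i_ws$. Therefore
\begin{equation}\label{e3}
\Delta_j-\Delta_i=(2\mu-1)\nabla^i_w+\mu\dv_i(w)+\mu(\mu-1)a(w).
\end{equation}
Multiply \eqref{e1} by $1-2\mu$ and \eqref{e2} by $-\mu$, and add both
to \eqref{e3}. The terms in $\nabla^i_w$ and $\dv_i(w)$ cancel, and the
coefficient of $a(w)$ is
$$\tfrac12\mu(1-2\mu)+\tfrac12\mu+\mu(\mu-1)=0.$$
Hence ${\rm H}(v)_j={\rm H}(v)_i$.

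The operator $\Delta_i$ is relative and $\epsilon_2(\Delta_i)=2G$.
So ${\rm H}(v)$ lies in $\sW(\sL)$, has the stated symbol, and
satisfies $\sigma{\rm H}(v)=v$. It is $\sO_{\tM}$-linear in $v$,
because $v_i$ and $G$ are, and because $\Lie_{hv_i}=h\Lie_{v_i}$ on
relative forms for $h\in\sO_{\tM}$.
\end{proof}

\begin{cor}\label{main}
Let $\sL$ be a line bundle of weight $\mu$ on $\tS$, for instance
$\Theta^k$. If $\mu\ne1/2$, there is a unique projective heat operator
$${\rm H}:T^{\log}_{\tM}\to\tf_*\sW(\sL)/\sO_{\tM}$$
with symbol $\frac2{1-2\mu}\delta_{\rm H}$. For every $\mu$, the sheaf
$\tf_*\sL$ is coherent.
\end{cor}

\begin{proof}
Consider two local sections of $\tf_*\sW(\sL)$ with the same images
under $\sigma$ and $\epsilon_2$. Their difference is a relative
operator of order at most one. By Proposition \ref{classical} ii) it is
a function, and by Proposition \ref{classical} i) it comes from a
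rational function on $\tM$. That function has no poles, since $\tf$ is
smooth and its image contains the generic point of every divisor. This
proves uniqueness. It follows that the operators of Theorem \ref{heat}
over the affine open subsets of $\tM$ glue modulo $\sO_{\tM}$.
Coherence is a case of Theorem \ref{coh}.
\end{proof}

\begin{remark}
i) Taking $B=\emptyset$ gives the statement for smooth curves. By
uniqueness, ${\rm H}$ is compatible with \'etale base change.

ii) In \cite{ST}, $\delta_{\rm H}$ is defined as a connecting map. By
\cite[Proposition 4.2]{R} it is our tensor, up to a nonzero constant
which depends on the normalizations. The factor $2/(1-2\mu)$ appears in
Theorems 2.8 and 2.15 of \cite{ST} and is omitted in their corollaries.
If $\sK=\Theta^{-2r}$ and $\sL=\Theta^k$, our symbol is the usual one,
namely $1/(k+r)$ times the tensor defined by the form $\Tr(bb')$.
\end{remark}

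\section{The Atiyah Class of the Determinant Bundle}

We begin with the form of the Riemann--Roch theorem that we use. If a
vector bundle $V$ on a smooth variety has local connections $\nabla^e$,
the cocycle $\nabla^e-\nabla^{e'}$ defines its Atiyah class
$\at(V)\in H^1(\Omega^1\otimes\mathcal End\,V)$ (cf. \cite{At}).

\begin{prop}\label{grr}
Let $\pi:X\to Y$ be a flat projective family of connected nodal curves,
with $X$ and $Y$ smooth and quasi-projective. Let $V$ be a self-dual
vector bundle of rank $n$ on $X$. Then
$$c_1(\lambda_V\otimes\lambda_\sO^{-n})
=\pi_*\bigl(\tfrac12\Tr(\at(V)\cup\at(V))\bigr)
\quad\text{in }H^1(Y,\Omega^1_Y).$$
Here $\lambda_V=\det R\pi_*V$, and $\pi_*$ is the composite of
$$H^2(X,\Omega^2_X)\to H^2(X,\pi^*\Omega^1_Y\otimes\omega)
\to H^1(Y,\Omega^1_Y\otimes R^1\pi_*\omega)$$
with $\int$. The first arrow is induced by
$\pi^*u\wedge\theta\mapsto u\otimes\theta$. The second comes from the
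Leray spectral sequence, with the sign for which
$\pi_*(\pi^*u\cup c_1(N))=\deg(N)\,u$.
\end{prop}

\begin{proof}
As $2c_1(V)=0$, the class $\ch(V)-n$ begins with $\ch_2(V)$. The
Grothendieck--Riemann--Roch theorem \cite[Theorem 15.2]{Fu} therefore
gives $c_1(\lambda_V\otimes\lambda_\sO^{-n})=\pi_*\ch_2(V)$ in
$CH^1(Y)_{\mathbb Q}$.

Apply the cycle map $CH^p\to H^p(\Omega^p)$. On smooth varieties it
respects products, pull-backs and proper push-forwards
\cite[\S\S2, 3]{CR}. By the splitting principle it sends $\ch(V)$ to
$\Tr\exp\at(V)$. The push-forward in Hodge cohomology is defined by
dualizing the pull-back of forms. With $m=\dim Y$, it is thus induced by
$$\Omega^2_X=\mathcal Hom(\Omega_X^{m-1},\Omega_X^{m+1})\to
\mathcal Hom(\pi^*\Omega_Y^{m-1},\Omega_X^{m+1})
=\pi^*\Omega^1_Y\otimes\omega$$
and the trace. This is the stated composite, the sign being fixed by
the projection formula.
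\end{proof}

\begin{proof}[Proof of Theorem \ref{conn}]
i) Apply Proposition \ref{grr} to $\E$ and pass to logarithmic forms.
We compute with the covering $\{X_i^e\}$ of $\tX$ and the connections
induced on $\E$ by the $A^e_i$. Let $z$ be the image in
$\pi^*\Omega^{\log}_{\tS}\otimes\omega$ of the resulting cocycle for
$\frac12\Tr(\at(\E)\cup\at(\E))$.

The components $z_{ie,ie',ie''}$ vanish, because $y_i$ takes values in
$\pi^*\Omega^{\log}_{\tS}\otimes\E$. For such a cocycle the Leray map
is given on $U_i\cap U_j$ by the class of the $1$-cocycle
\begin{equation}\label{square}
(e,e')\longmapsto z_{ie,je,je'}-z_{ie,ie',je'},
\end{equation}
obtained by cutting the square $\{i,j\}\times\{e,e'\}$ into two
triangles. The sign is the required one, since for
$\pi^*u\cup c_1(N)$ the same expression gives $u_{ij}\otimes c_1(N)$.
In our case \eqref{square} is the image of
$$\tfrac12(x_{ij}^e\wedge y_j^{ee'})-\tfrac12(y_i^{ee'}\wedge x_{ij}^{e'})
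=-\tfrac12(y_j^{ee'}\wedge x_{ij}^e)
-\tfrac12(y_i^{ee'}\wedge x_{ij}^{e'}),$$
where the coefficients are paired by the Killing form. Both $x_{ij}^e$
and $x_{ij}^{e'}$ project to $a_{ij}$, so this image is
$-\frac12(y_i^{ee'}+y_j^{ee'},a_{ij})$. Applying $\int$ gives
$-c_{ij}$.

Hence $\{-c_{ij}\}$ represents $c_1(\sK\otimes\lambda_\sO^{1-r^2})$ in
$H^1(\tS,\Omega^{\log}_{\tS})$. Choose any connections on this line
bundle over the affine sets $U_i$. After adding logarithmic $1$-forms
to them, we have $\nabla^i-\nabla^j=-c_{ij}$.

ii) For a suitable integer $n>0$, the bundle
$\sL^n\otimes\sK^{-n\mu}$ is trivial on the generic fibre. Since $\tf$
is smooth and its fibres over $\sM$ are irreducible, this bundle has
the form $\tf^*N\otimes\sO(W')$, with $W'$ a divisor supported on $W$.
As $\tM$ is affine, $\tf^*N$ and $\lambda_\sO$ have connections, and
$\sO(W')$ has the logarithmic connection $d$. So
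$c_1(\sL)=\mu c_1(\sK)=-\mu[c_{ij}]$ in
$H^1(\tS,\Omega^{\log}_{\tS})$, and we conclude as in i).
\end{proof}

We turn to the identification theorem. The following are the sheaves of
\cite[Section 3]{ST}, described by their transition rule.

\begin{defn}
The extension $0\to\omega\to\sG_E\to\E\to0$ consists, in a local frame
of $E$, of pairs $(b,\nu)\in\E\oplus\omega$. A change of frame $\gamma$
acts by
$$(b,\nu)\mapsto
\bigl(\gamma b\gamma^{-1},\ \nu-\Tr(b\gamma^{-1}d\gamma)\bigr).$$
Let ${\rm id}=\sum J^2\in S^2\E$, where $J$ runs through a local basis
which is orthonormal for $\Tr$. Then $S(\sG_E)$ is the preimage of
${\rm id}\otimes\omega^{-1}$ in $S^2\sG_E\otimes\omega^{-1}$. It is an
extension
$$0\to\sG_E\xrightarrow{\iota}S(\sG_E)\xrightarrow{q}\omega^{-1}\to0,$$
where $\iota$ is multiplication by
$1\in\omega\otimes\omega^{-1}\subset\sG_E\otimes\omega^{-1}$.
\end{defn}

\begin{thm}\label{ident}
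i) There is an isomorphism
$\phi:R^1\pi_*\sG_E\cong\sD^{\le1}_{\tS/\tM}(\lambda_\E)$ on $\tS$. It
restricts to $2r\int$ on $R^1\pi_*\omega$, and it induces the
identification $R^1\pi_*\E=T_{\tS/\tM}$ on the quotients.

ii) Over each affine open set $V\subset\tM$ there is an isomorphism
$$\phi_V:R^1\pi_*S(\sG_E)\cong\sD^{\le1}_{\tS}(\lambda_\E)(\log W)$$
with $\phi_V\circ2\iota=\phi$ and $\kappa\circ\sigma\circ\phi_V=q$. The
differences $\phi_V-\phi_{V'}$ define a class in
$H^1(\tM,\Omega^{\log}_{\tM})$, which is $r^2-1$ times the Chern class
of the Hodge line bundle.
\end{thm}

\begin{proof}
If $A_i=d+A$ in a frame, put $s_i(b)=(b,\Tr(bA))$. A change of frame
replaces $A$ by $\gamma A\gamma^{-1}-d\gamma\,\gamma^{-1}$. So $s_i$ is
a well defined splitting of $\sG_E$ over $X_i$, and
$s_i(b)=s_j(b)-\Tr(a_{ij}b)$. A section of $S(\sG_E)$ over an open
subset of $X_i$ can be written uniquely as
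$$\chi\sum s_i(J)^2+2\iota(s_i(b_i))+\iota(\nu_i),\qquad
(\chi,b_i,\nu_i)\in\omega^{-1}\oplus\E\oplus\omega.$$
Substituting for $s_i$ and expanding the square, we find
\begin{equation}\label{trans}
b_j=b_i-\chi a_{ij},\qquad
\nu_j=\nu_i-\Tr\bigl(a_{ij}(b_i+b_j)\bigr).
\end{equation}

A section of $R^1\pi_*S(\sG_E)$ is thus given on $U_i$ by three
cohomology classes, again written $(\chi,b_i,\nu_i)$, subject to
\eqref{trans}. There is a unique $\xi\in T^{\log}_{\tS}$ which lifts
$\kappa^{-1}(\chi)$ and has $\beta_i(\xi)=b_i$. By Lemma \ref{lift} ii)
and the first equation of \eqref{trans}, $\xi$ does not depend on $i$.
By \eqref{c}, the second equation reads
$$r\int\nu_j=r\int\nu_i-c_{ij}(\xi).$$

Choose a connection $\nabla_V$ on the Hodge line bundle over $V$.
Together with Theorem \ref{conn} i) it gives connections $\nabla^{V,i}$
on $\lambda_\E$ with $\nabla^{V,j}-\nabla^{V,i}=c_{ij}$. Hence
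$$\phi_V(\chi,b_i,\nu_i)=\nabla^{V,i}_\xi+r\int\nu_i$$
does not depend on $i$. It is an isomorphism, and
$\kappa\circ\sigma\circ\phi_V=q$. The difference $\phi_V-\phi_{V'}$ is
the $1$-form $(r^2-1)(\nabla_V-\nabla_{V'})$ evaluated on $\xi$. It
vanishes for vertical $\xi$, so the maps $\phi_V\circ2\iota$ glue to a
map $\phi$. This map sends $s_i(b)+\nu$ to
$\nabla^{V,i}_b+2r\int\nu$, which proves i).
\end{proof}

\begin{remark}
The isomorphism in i) is unique, hence canonical. Indeed, two of them
differ by a relative $1$-form $a$. On the generic fibre, a coordinate
of degree $m$ of the Hitchin map is a section of $S^mT$. Its
contraction with $a^{m-1}$ is a vector field, so it vanishes by
Proposition \ref{classical} ii). Thus the Hitchin map vanishes on $a$,
and $a$ is a nilpotent Higgs field on every bundle. A general bundle
has no nonzero nilpotent Higgs field \cite{L}, so $a=0$.
\end{remark}

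\section{Singular Curves and Coherence}

It remains to prove Lemma \ref{smooth} and coherence. The arguments do
not depend on the constructions above.

\begin{proof}[Proof of Lemma \ref{smooth}]
i) The question is \'etale local on $\tM$. Let $\sN'$ be a line bundle
on $\tC$ which agrees with $\sN$ over $\sM$. Let
$\sU(\sN')\subset\sU(r,d)$ be the open set of stable vector bundles
having the same degree as $\sN'$ on each component of the curve. Let
$S(\sN')\subset\sU(\sN')$ be the subscheme where the determinant is
$\sN'$. It is closed, since the relative generalized Jacobian is
separated \cite[9.4, Theorem 1]{BLR}.

For a stable bundle on a curve, $H^0(\E)=H^2(\E)=0$. By deformation
theory, $S(\sN')$ is smooth over $\tM$, and the Kodaira--Spencer map
identifies its relative tangent bundle with $R^1\pi_*\E$. In particular
$S$ is dense in $S(\sN')$, and so $S(\sN')=\tS\cap\sU(\sN')$.

These open sets cover $\tS$. Near an irreducible curve, $\sN'=\sN$
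suffices. Near a reducible curve, the preimage of $B$ in $\tC$ is a sum
of two divisors $D_1+D_2$, and the bundles $\sN'=\sN(nD_1)$,
$n\in\mathbb Z$, realize all pairs of degrees with sum $d$.

ii) It suffices to show that the fibre over a curve $C$ with at most
one node is not empty. For this we need only one stable bundle of rank
$r$ and degree $d$ on $C$. Indeed, the generalized Jacobian is divisible
and its action preserves stability, so a twist of that bundle lies in
some $S(\sN')$. We use direct images from a cyclic cover, as in
\cite{NR2}.

Each component of $C$ has positive geometric genus. So there is a cyclic
\'etale cover $p:C'\to C$ of degree $r$ under which each component has
irreducible preimage. The curve $C'$ has stable line bundles $N$ of
degree $d$. This is clear if $C'$ is irreducible. Otherwise $C'$ has
two components $C_1'$ and $C_2'$ meeting in $r$ points, and stability
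means
$$t\chi(N)<\chi(N|_{C_1'})<t\chi(N)+r,\qquad
t=\deg(\omega_{C'}|_{C_1'})/\deg\omega_{C'}.$$
This can be arranged, because an open interval of length $r\ge2$
contains an integer.

Take $N$ general with these degrees. Its Galois conjugates $\tau^*N$
are pairwise non-isomorphic: the fixed locus of $\tau\ne1$ in the
Picard scheme has dimension at most the arithmetic genus of
$C'/\langle\tau\rangle$, which is less than that of $C'$. Now let $F$
be a nonzero subsheaf of $p_*N$ whose slope is at least that of $p_*N$.
Slopes are preserved by $p^*$, and $p^*p_*N=\bigoplus\tau^*N$ is a sum
of distinct stable sheaves of the same slope. So $p^*F$ is the sum of
some of them. It is Galois invariant, so it is the whole sum. Thus
$p_*N$ is stable, of rank $r$ and degree $d$.
\end{proof}

The next lemma is a version of the Wronskian criterion for linear
independence. The morphism in it need not be proper.

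\begin{lem}\label{jets}
Let $h:Y\to M$ be a smooth morphism of smooth irreducible varieties,
with geometrically irreducible generic fibre $Y_\eta$. Suppose that
$M\setminus h(Y)$ has codimension at least $2$. If $\sL$ is a line
bundle on $Y$ and $H^0(Y_\eta,\sL)$ is finite dimensional, then
$h_*\sL$ is coherent.
\end{lem}

\begin{proof}
The sheaf $\sF=h_*\sL$ is quasi-coherent and torsion free. So is
$h^*\sF$, as $h$ is flat. Consider the map to the bundle of relative
jets
$$h^*\sF\to J^n_{Y/M}(\sL).$$
Let $F$ be the function field of $Y$, and let $y$ be the tautological
$F$-point of the integral variety $Y_F=Y\times_M{\rm Spec}\,F$. At the
generic point of $Y$, our map is
$H^0(Y_F,\sL)\to\sL/\mathfrak m_y^{n+1}\sL$. The kernels form a
decreasing sequence of finite dimensional spaces with zero
intersection, so they vanish for large $n$. For such $n$ the torsion
free sheaf $h^*\sF$ embeds in the jet bundle, and is therefore
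coherent. By faithful flatness, $\sF$ is coherent on the open set
$M'=h(Y)$.

We may assume that $M$ is affine. Choose a basis of the generic stalk
of $\sF$ and clear denominators to get $\sF|_{M'}\subset\sO_{M'}^m$.
If $j:M'\to M$ is the inclusion, then
$\sF=j_*(\sF|_{M'})\subset j_*\sO_{M'}^m=\sO_M^m$. Hence $\sF$ is
coherent.
\end{proof}

\begin{thm}\label{coh}
i) For every line bundle $\sL$ on $\tS$, the sheaf $\tf_*\sL$ is
coherent.

ii) More generally, let $\overline{\sM}$ be an irreducible
quasi-projective variety \'etale over the stack of all stable curves,
with $\sN$ defined on its universal curve. Let $\tM\subset\overline{\sM}$
be the locus of curves which are irreducible or have one node. Let $Z$
be the closure of $S$ in the moduli space of semistable sheaves over
$\overline{\sM}$, and let $Y\subset Z$ be an open set containing $\tS$.
Then every line bundle on $Y$ has a coherent direct image on
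$\overline{\sM}$.
\end{thm}

\begin{proof}
By Lemma \ref{smooth} and Proposition \ref{classical} i), Lemma
\ref{jets} applies to $\tS\to\tM$. This proves i). It also applies to
$\tS\to\overline{\sM}$, since the curves outside $\tM$ have at least
two nodes. As $Y$ is integral, restriction of sections embeds the
direct image from $Y$ as a quasi-coherent subsheaf of the direct image
from $\tS$. This proves ii).
\end{proof}

\end{document}
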